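# Ross's second conjecture: exactly for monotone Markov environments, and up to a universal constant for all environments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ross's second conjecture (1978) says that the mean workload of a queue with a randomly varying arrival rate decreases when the rate fluctuates faster. Shmalo recently disproved it. We show that it is nevertheless always true up to a universal constant, whatever the stationary environment, service law and load. This follows from an explicit formula for the mean wait in the $M_t/G/1$ queue that is accurate up to universal factors. We also prove the exact conjecture for every stochastically monotone Markov environment, removing the assumption on the time reversal made since Bäuerle and Rolski (1998). For this we extend the two-time supermodular inequality of Kella and Mandjes to any number of times.

## 1. Introduction

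### The problem

Let $(\lambda(t))_{t\in\mathbb R}$ be a nonnegative, measurable, stationary process with finite positive mean. Given $\lambda$, customers arrive at a unit-speed first-come-first-served server as a Poisson process of rate $\lambda(ct)$, where $c>0$ is the *speed* of the environment. Service times are independent copies of $S\ge0$, independent of everything else, with $0<\mathbb ES<\infty$.

If $A_c(t)$ is the work arriving in $[-t,0)$, the stationary workload is
$$W_c=\sup_{t\ge0}\,(A_c(t)-t).$$
The mean workload and the mean waiting time of a customer are
$$w(c)=\mathbb EW_c,\qquad d(c)=\frac{\mathbb E[\lambda(0)W_c]}{\mathbb E\lambda(0)}.$$
Both may be infinite. The load $\rho=\mathbb ES\,\mathbb E\lambda(0)$ does not depend on $c$. Ross's second conjecture [17], in the formulation of Leskelä [12], is that $w$ is nonincreasing.

A function $H$ on $\mathbb R^n$ is *supermodular* if $H(x)+H(y)\le H(x\vee y)+H(x\wedge y)$. Write $Y\le_{sm}Z$ if $\mathbb EH(Y)\le\mathbb EH(Z)$ for all bounded continuous supermodular $H$. For integrable vectors this extends to Lipschitz supermodular $H$ by truncating the coordinates.

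A *monotone Markov process* is a time-homogeneous Markov process, in discrete or continuous time, whose kernels $P_t$ map bounded nondecreasing functions to nondecreasing functions. Its state space $\mathcal X$ is an interval or a closed subset of $\mathbb R$.

### Previous results

Rolski [15, 16] proved that $w(c)$ lies between its values for the averaged and the frozen environment. Monotonicity in $c$ was obtained for special finite chains by Ross [17] and by Chang, Chao and Pinedo [4].

Bäuerle and Rolski [2] proved it for finite chains such that *both the chain and its time reversal* are monotone. Hu and Pan [9] and Miyoshi and Rolski [14] developed the underlying dependence orderings under this two-sided hypothesis. For comparisons of two general Markov chains, Ansari and Ritter [1] showed that monotonicity in one time direction is not enough.

With one-sided monotonicity, the known results concern two times. Kella and Mandjes [10] showed that $\mathbb EH(X_0,X_t)$ is nonincreasing in $t$ for every stationary monotone Markov process and supermodular $H$. See also Daley [6] and Fang, Hu and Joe [8].

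In 2026 Shmalo [18] disproved the conjecture with a 64-state environment, and showed that $w$ can rise and fall any prescribed number of times. His positive results concern the second-order light-traffic coefficient. To my knowledge, no universal bound on the size of the failure was known.

### New results

**Theorem 1.** *Let $X$ be a stationary monotone Markov process. Let $s_1\le\dots\le s_n$ and $t_1\le\dots\le t_n$ satisfy*
$$t_{i+1}-t_i\ge s_{i+1}-s_i\qquad(1\le i<n).\tag{1}$$
*Then for all nondecreasing $f_1,\dots,f_n:\mathcal X\to\mathbb R$,*
$$(f_1(X_{t_1}),\dots,f_n(X_{t_n}))\le_{sm}(f_1(X_{s_1}),\dots,f_n(X_{s_n})).$$

The case $n=2$ is the inequality of [10]. Nothing is assumed about the time reversal.

**Theorem 2 (the exact conjecture).** *Let $X^1,\dots,X^k$ be independent measurable processes, each a stationary monotone Markov process or the time reversal of one. Let $\lambda(t)=\Theta(X^1_t,\dots,X^k_t)$, where $\Theta\ge0$ is Borel and nondecreasing in each coordinate. Then for every service law and every nondecreasing convex $\varphi$, the function $c\mapsto\mathbb E\varphi(W_c)$ is nonincreasing.*

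**Theorem 3 (the conjecture up to a constant).** *Let $\lambda$ be any stationary ergodic environment with $\rho<1$, and let $\mathbb ES^2<\infty$. Then*
$$w(c')\le84\,w(c)\quad\text{and}\quad d(c')\le84\,d(c)\qquad\text{whenever }c'\ge c.$$

Theorem 3 needs no Markov, mixing or boundedness assumption. By [18], the constant cannot be replaced by 1. The theorem follows from Theorem 4 in Section 4, which determines the mean wait for a deterministic rate function up to universal factors.

We also show that time averages of stationary monotone Markov processes decrease in convex order, and we answer Problem 2 of [12]. We do not determine the best constant in Theorem 3, nor the necessary and sufficient conditions asked for in [12].

## 2. Proof of Theorem 1

The earlier approach needs the past to be stochastically increasing in the present state, which is where the time reversal enters. The next lemma avoids conditioning on the present.

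**Lemma 1.** *Let $X$ be a stationary monotone Markov process, let $t_1\le\dots\le t_k$, and let $\delta\ge0$. For all bounded nondecreasing Borel functions $F:\mathcal X^k\to\mathbb R$ and $g:\mathcal X\to\mathbb R$,*
$$\mathbb E\big[F(X_{t_1},\dots,X_{t_k})\,\big(g(X_{t_k})-g(X_{t_k+\delta})\big)\big]\ge0.\tag{2}$$

*Proof.* We use induction on $k$. By integrating over the level sets of $g$, we may assume $g=1_U$, where $U$ is an upper set of $\mathcal X$ other than $\emptyset$ and $\mathcal X$.

For $x\in\mathcal X^{k-1}$ put $F_U(x)=\inf_{z\in U}F(x,z)$. This function is bounded and nondecreasing. It is Borel, because the infimum can be taken along a fixed sequence in $U$. For all $z,z'\in\mathcal X$,
$$\big(F(x,z)-F_U(x)\big)\big(1_U(z)-1_U(z')\big)\ge0.$$
Indeed, both factors are nonnegative if $z\in U$, and both are nonpositive if $z\notin U$. So the left side of (2) is at least
$$\mathbb E\big[F_U(X_{t_1},\dots,X_{t_{k-1}})\big(1_U(X_{t_k})-1_U(X_{t_k+\delta})\big)\big].\tag{3}$$

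If $k=1$, then $F_U$ is a constant and (3) vanishes by stationarity.

If $k>1$, let $\tilde g=P_{t_k-t_{k-1}}1_U$, which is nondecreasing. Apply the Markov property at time $t_{k-1}$ to the first term of (3), and at time $t_{k-1}+\delta$ to the second. Then (3) becomes
$$\mathbb E\big[F_U(X_{t_1},\dots,X_{t_{k-1}})\big(\tilde g(X_{t_{k-1}})-\tilde g(X_{t_{k-1}+\delta})\big)\big],$$
which is nonnegative by the induction hypothesis. ∎

*Proof of Theorem 1.* Let $H$ be bounded, continuous and supermodular. By rounding and bounded convergence, we may assume that each $f_i$ takes finitely many values. By stationarity it is enough to enlarge one gap. So let $t_i=s_i$ for $i\le k$ and $t_i=s_i+\delta$ for $i>k$.

As in [10], realize the transitions over the gaps $s_{k+1}-s_k,\dots,s_n-s_{n-1}$ by inverse distribution functions applied to independent uniform variables, independent of $X$. This gives random nondecreasing maps $\Gamma_{k+1},\dots,\Gamma_n$ of $\mathcal X$ such that $(\Gamma_i(z))_{i>k}$ has the law of the process started at $z$ and observed at the times $s_i-s_k$. Put
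$$Y=(f_i(X_{s_i}))_{i\le k},\qquad v(z)=(f_i(\Gamma_i(z)))_{i>k}.$$
By the Markov property, the claim is
$$\mathbb EH(Y,v(X_{s_k+\delta}))\le\mathbb EH(Y,v(X_{s_k})).$$

Condition on the uniform variables. Then $v$ is a fixed nondecreasing map with finitely many distinct values $v_0\le v_1\le\dots\le v_m$, and
$$H(y,v(z))=H(y,v_0)+\sum_{j=1}^m\big[H(y,v_j)-H(y,v_{j-1})\big]\,1\{v(z)\ge v_j\}.$$
The first term does not involve $z$. Each bracket is nondecreasing in $y$ by supermodularity, and each indicator is nondecreasing in $z$. Apply Lemma 1 to each summand and integrate over the uniform variables. ∎

## 3. Proof of Theorem 2, and other consequences

Call a stationary real process $Y$ *regular* if $(Y_{t_i})_i\le_{sm}(Y_{s_i})_i$ whenever (1) holds.

We use the fact that a measurable, stationary, integrable process is continuous in $L^1$. Indeed,
$$\mathbb E|Y_u-Y_0|=\mathbb E\int_0^1|Y_{t+u}-Y_t|\,dt\longrightarrow0\qquad(u\to0),$$
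by continuity of translations and dominated convergence.

*Proof of Theorem 2.* First, $\lambda$ is regular. The conclusion of Theorem 1 is invariant under time reversal, so it holds for each $X^j$. Replace the times $(s_i)$ by $(t_i)$ in one component at a time. Conditionally on the other components, each coordinate of the vector is a nondecreasing function of the component being changed, so Theorem 1 applies at each step.

The passage from regularity to the workload follows the method of [2, 13, 16]. We give the details. By monotone convergence it suffices to show that
$$Q(c)=\mathbb E\Big(\sup_{0\le t\le L}(A_c(t)-t)-b\Big)^+$$
is nonincreasing in $c$ for each $L>0$ and $b\ge0$.

Let $\Delta=L/n$ and
$$f(x)=\Big(\max_{0\le j\le n}\sum_{i\le j}(x_i-\Delta)-b\Big)^+.$$
As a function of $(x_i,x_j)$ with $i<j$, this has the form $\max(\beta_0,\ \beta_1+x_i,\ \beta_2+x_i+x_j)$. Its right derivative in $x_j$ is nondecreasing in $x_i$. Hence $f$ is supermodular.

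Let $J_1,\dots,J_n$ be independent rate-one compound Poisson processes with jumps distributed as $S$. Put
$$\Psi(a)=\mathbb Ef\big(J_1(a_1^+),\dots,J_n(a_n^+)\big).$$
The $J_i$ have nondecreasing paths, so $\Psi$ is supermodular. Also $|\Psi(a)-\Psi(a')|\le\mathbb ES\sum_i|a_i-a_i'|$.

Let $\Lambda_i=\int_{(i-1)\Delta}^{i\Delta}\lambda(-ct)\,dt$. Then $\mathbb E\Psi(\Lambda_1,\dots,\Lambda_n)\uparrow Q(c)$ as $n\to\infty$ along powers of 2. Replacing every $\Lambda_i$ by $\Delta\lambda(-ci\Delta)$ changes this expectation by at most
$$L\,\mathbb ES\sup_{|u|\le c\Delta}\mathbb E|\lambda(u)-\lambda(0)|,$$
which tends to 0. Finally, $\mathbb E\Psi(\Delta\lambda(-c\Delta),\dots,\Delta\lambda(-cn\Delta))$ is nonincreasing in $c$ by regularity. So is its limit $Q(c)$. ∎

**Corollary (time averages).** *Let $X$ be a measurable stationary monotone Markov process, and let $f$ be nondecreasing with $\mathbb E|f(X_0)|<\infty$. Then $t^{-1}\int_0^tf(X_s)\,ds$ is nonincreasing in $t$ in the convex order. In discrete time the same holds for $n^{-1}\sum_{i=1}^nf(X_i)$.*

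*Proof.* It suffices to test Lipschitz convex functions, and a convex function of a sum is supermodular. In continuous time, apply Theorem 1 to the Riemann sums $n^{-1}\sum_{i\le n}f(X_{it/n})$, which converge in $L^1$.

In discrete time, the mean of $n+1$ consecutive terms is the average of the $n+1$ means that omit one term. By Theorem 1, each of these is smaller in convex order than the mean of $n$ consecutive terms. Jensen's inequality finishes the proof. ∎

### Examples

**Storage processes.** Theorems 1 and 2 cover the stationary reflected Lévy processes, Lévy dams and shot-noise processes shown to be monotone in [10].

**Heavy-tailed on–off sources.** Let $\lambda$ be a stationary alternating renewal process with a high and a low value. Suppose both period lengths have finite means and nonincreasing hazard rates, for example tails $(1+x)^{-\alpha}$ with $\alpha>1$.

Let $X_t$ equal $1+\text{age}$ during high periods and $-1-\text{age}$ during low periods. Couple two copies as follows. When they are in the same phase, the younger switches whenever the older does. When they are in different phases, they switch independently. This coupling preserves order, so $X$ is monotone. Ross's conjecture therefore holds for this environment, although $\lambda$ itself is generally not Markov.

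**Leskelä's Problem 2.** This problem (numbered as in the arXiv version of [12]) asks whether a stationary ergodic chain that is not monotone can have $\lambda(c\,\cdot)$ decreasing in $c$ in supermodular order. The answer is yes, already on three states.

Let $X$ on $\{1,2,3\}$ move from $x$ to $\min(x+1,3)$ at rate 1, and to state 1 at rate 1. Both maps are nondecreasing, so $X$ is monotone, and its time reversal is regular by Theorem 1. The reversal jumps from 1 to 3 at a positive rate but never from 2 to 3, so it is not monotone.

There is also an example that is monotone in neither direction. Let $\lambda=X^1+2X^2$, where $X^1,X^2$ are independent $\{0,1\}$-valued chains flipping at rates 1 and 2. This reversible chain is regular, by the first step of the proof of Theorem 2. It enters state 3 at rate 2 from state 1, but only at rate 1 from state 2.

## 4. The mean wait up to universal factors

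In this section $\lambda$ is a deterministic, strictly positive step function on $[0,L]$. The queue starts empty and has arrival rate $\lambda(ct)$ on $[0,L/c]$. No stability condition is imposed. Write $W^0_c(t)$ for its workload, and put
$$\ell=\mathbb ES\int_0^L\lambda(t)\,dt,\qquad D(c)=c\,\mathbb ES\int_0^{L/c}\lambda(ct)\,\mathbb EW^0_c(t)\,dt.\tag{4}$$
Thus $D(c)/\ell$ is the expected total waiting time divided by the expected number of customers.

Let $G:[0,\ell]\to[0,L]$ be the inverse of $t\mapsto\mathbb ES\int_0^t\lambda$. Define
$$\xi(a)=G(a)-a,\qquad\eta(a)=\max_{s\le a}\xi(s),\qquad V=\int_0^\ell(\eta-\xi)\,da.$$
Here $\xi$ is the cumulative spare capacity, and $\eta-\xi$ is the backlog of the fluid queue.

The service law enters through
$$\bar\Pi(y)=\frac{\mathbb P(S>y)}{\mathbb ES},\qquad\psi(\alpha)=\alpha-\frac{1-\mathbb Ee^{-\alpha S}}{\mathbb ES},\qquad h_y(r)=r\big(1-e^{-y\psi^{-1}(1/r)}\big).$$
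The function $\psi$ is a convex increasing bijection of $[0,\infty)$ with $\psi'(0)=0$. Finally, reading division by zero as $+\infty$, set
$$p_c(s,y)=\sup_{0<r\le\ell-s}\min\Big\{h_y(r/c),\ \frac{yr}{\eta(s+r)-\eta(s)}\Big\},$$
$$P(c)=\int_0^\infty\bar\Pi(y)\int_0^\ell p_c(s,y)\,ds\,dy.$$

**Theorem 4.** *Let $\gamma=1+e/(e-1)<2.59$. For every $c>0$,*
$$\max\Big\{\frac Vc,\ \frac{P(c)}{32}\Big\}\le D(c)\le\frac Vc+\gamma P(c).$$
*Moreover $P$ is nonincreasing. Consequently $D(c')\le84\,D(c)$ whenever $c'\ge c$.*

The second entry of the minimum measures how long it takes to clear $y$ units of work at the average spare capacity of a window. The first entry discounts windows that are too short for the queue to respond to. For a constant rate with load below one, $P(c)/\ell$ tends to the Pollaczek–Khinchine mean wait as $L\to\infty$.

### 4.1. Changing the clock

Measure time by expected offered work. In this clock the input is a compound Poisson process $J$ with Lévy measure $\Pi=\mathbb P(S\in\cdot)/\mathbb ES$, and $M(a)=J(a)-a$ is a martingale.

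For a continuous function $\zeta$ on $[0,\ell]$, put
$$W_\zeta(a)=\sup_{0\le s\le a}\big[M(a)-M(s)-\zeta(a)+\zeta(s)\big],\qquad\mathcal W[\zeta]=\int_0^\ell\mathbb EW_\zeta(a)\,da.$$
The net input is $J-G=M-\xi$, so $D(1)=\mathcal W[\xi]$.

At speed $c$, the data $\ell,\ \xi,\ \eta$ are replaced by $\ell/c,\ \xi(c\,\cdot)/c,\ \eta(c\,\cdot)/c$. Under this replacement, $\mathcal W[\xi]$, $V$ and $P(1)$ become $D(c)/c$, $V/c^2$ and $P(c)/c$. It therefore suffices to prove the two bounds for $c=1$.

Note that $\xi$ and $\eta$ are piecewise linear with finitely many pieces.

### 4.2. Removing overload

We use an inequality of Choi and Klass [5]. If $Z_0=0,Z_1,\dots,Z_n$ are partial sums of independent mean-zero random variables, then for every real $x$,
$$\mathbb E\Big(\max_{0\le k\le n}Z_k-x\Big)^+\le2\,\mathbb E(Z_n-x)^+.\tag{5}$$
By dyadic approximation, (5) also holds for a mean-zero Lévy process on a compact interval.

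**Lemma 2.** $\ \max\{V,\tfrac12\mathcal W[\eta]\}\le\mathcal W[\xi]\le V+\mathcal W[\eta]$.

*Proof.* Since $\xi\le\eta$, we have $W_\xi(a)\le W_\eta(a)+\eta(a)-\xi(a)$. Taking $s$ to be a maximizer of $\xi$ on $[0,a]$ gives $\mathbb EW_\xi(a)\ge\eta(a)-\xi(a)$. It remains to prove that $\mathbb EW_\eta(a)\le2\,\mathbb EW_\xi(a)$.

Fix $a$. For $0\le r\le a$ define
$$Z(r)=M(a)-M(a-r)-\eta(a)+\eta(a-r),$$
and let
$$C=\{0\}\cup\{r\in[0,a]:\xi(a-r)=\eta(a-r)\}.$$
Let $U(r)$ and $U_C(r)$ be the suprema of $Z$ over $[0,r]$ and over $C\cap[0,r]$. Then $U_C\le U$ and $U(a)=W_\eta(a)$. Also $U_C(a)\le W_\xi(a)$, because $\eta(a)\ge\xi(a)$.

The set $C$ contains $0$ and $a$, and is a finite union of points and closed intervals. Split $[0,a]$ into finitely many intervals $[r_1,r_2]$ with endpoints in $C$, each either contained in $C$ or with interior disjoint from $C$. For such an interval put $x=U_C(r_1)-Z(r_1)\ge0$. Then
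$$U(r_2)-U(r_1)\le\Big(\sup_{r_1\le r\le r_2}\big(Z(r)-Z(r_1)\big)-x\Big)^+.\tag{6}$$

If $[r_1,r_2]\subset C$, the right side of (6) equals $U_C(r_2)-U_C(r_1)$.

Otherwise $\eta(a-r)$ is constant for $r\in[r_1,r_2]$. On this interval $Z-Z(r_1)$ is then a mean-zero Lévy process (in its left-continuous version), independent of $x$. By (5), the mean of the right side of (6) is at most
$$2\,\mathbb E\big(Z(r_2)-Z(r_1)-x\big)^+=2\,\mathbb E\big[U_C(r_2)-U_C(r_1)\big].$$

Summing over the intervals gives $\mathbb EU(a)\le2\,\mathbb EU_C(a)$. ∎

### 4.3. Clearing times

For $0\le s<\ell$ and $y>0$, write $\eta_s(r)=\eta(s+r)-\eta(s)$ and $M_s(r)=M(s+r)-M(s)$. Define
$$T_{s,y}=\inf\{r\in[0,\ell-s]:\eta_s(r)-M_s(r)\ge y\}\wedge(\ell-s).$$

**Lemma 3.** $\ \displaystyle\mathcal W[\eta]=\int_0^\infty\bar\Pi(y)\int_0^\ell\mathbb ET_{s,y}\,ds\,dy$.

*Proof.* The process $W_\eta$ is the workload of a queue with input $J$ and continuous increasing cumulative capacity $a+\eta(a)$. We use the classical device of serving jobs in preemptive last-come-first-served order (see [7]), which does not change the workload.

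A job of size $x$ that arrives at $s$ then has remaining work $(x-Y(s,a))^+$ at time $a\ge s$, where
$$Y(s,a)=\sup_{0\le r\le a-s}\big(\eta_s(r)-M_s(r)\big).$$
This variable depends only on arrivals after $s$. Summing over jobs with the Mecke formula gives
$$\mathbb EW_\eta(a)=\int_0^a\!\int\mathbb E\big(x-Y(s,a)\big)^+\,\Pi(dx)\,ds=\int_0^a\!\int_0^\infty\bar\Pi(y)\,\mathbb P\big(Y(s,a)<y\big)\,dy\,ds.$$
Now integrate over $a$, using $\int_s^\ell1\{Y(s,a)<y\}\,da=T_{s,y}$. ∎

Next we need two estimates for constant spare capacity. Fix $y>0$ and write $h=h_y$. For $m\ge0$ let
$$\tau_m=\inf\{r\ge0:mr-M(r)\ge y\}.$$

**Lemma 4.** *The function $h$ is an increasing bijection of $(0,\infty)$, and $h(r)/r$ is nonincreasing. Moreover,*
$$\mathbb E[\tau_0\wedge r]\le\frac e{e-1}\,h(r),\qquad\mathbb E[\tau_m\wedge r]\ge\Big(\frac1{h(r)}+\frac my\Big)^{-1}.$$

*Proof.* The Lévy process $mr-M(r)$ has no upward jumps, and its Laplace exponent is $\psi(\alpha)+m\alpha$. Put $q=1/r$. The standard first-passage formula [11, Theorem 3.12] gives
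$$\mathbb Ee^{-q\tau_m}=e^{-y\alpha_m},\qquad\text{where }\alpha_m>0\text{ solves }\psi(\alpha_m)+m\alpha_m=q.$$

In particular $h(r)=\mathbb E[r(1-e^{-\tau_0/r})]$. So $h$ is continuous and strictly increasing, $h(0+)=0$, and $h(r)/r$ is nonincreasing. Also $h(\infty)=\infty$, because $\psi'(0)=0$. The first inequality follows from $1-e^{-x}\ge(1-e^{-1})(x\wedge1)$.

For the second, let
$$\kappa(u)=\frac1{1-e^{-u}}-\frac1u.$$
This function is increasing on $(0,\infty)$, since $\kappa'(u)=u^{-2}-(2\sinh(u/2))^{-2}>0$. We have $\alpha_m\le\alpha_0$, so convexity of $\psi$ gives
$$\frac q{\alpha_m}=\frac{\psi(\alpha_m)}{\alpha_m}+m\le\frac q{\alpha_0}+m.$$
Using $1-e^{-x}\le x\wedge1$, we obtain
$$\frac1{\mathbb E[\tau_m\wedge r]}\le\frac q{1-e^{-y\alpha_m}}=\frac q{y\alpha_m}+q\kappa(y\alpha_m)\le\frac q{y\alpha_0}+\frac my+q\kappa(y\alpha_0).$$
The right side equals $1/h(r)+m/y$. ∎

### 4.4. The main comparison

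The upper bound in the next lemma holds for each starting point $s$. The lower bound is proved on average over $s$, by a covering argument.

**Lemma 5.** *For every $y>0$,*
$$\frac1{16}\int_0^\ell p_1(s,y)\,ds\le\int_0^\ell\mathbb ET_{s,y}\,ds\le\gamma\int_0^\ell p_1(s,y)\,ds.$$

*Proof.* For $z>0$ write $r_z=h^{-1}(z)$.

**Upper bound.** Fix $s<\ell$. Put $T=T_{s,y}$ and $z=p_1(s,y)\in(0,\infty)$.

If $r_z<r\le\ell-s$, then $h(r)>z$, so the definition of $p_1$ forces $r\le z\eta_s(r)/y$. Since $\eta_s\ge0$, we also have $T\le\tau_0$, where $\tau_0$ is built from $M_s$. Considering the cases $T\le r_z$ and $T>r_z$ gives
$$T\le\tau_0\wedge r_z+\frac zy\,\eta_s(T).$$

The process $\eta_s-M_s$ has no upward jumps, so $\eta_s(T)-M_s(T)\le y$. As $T$ is a bounded stopping time, optional stopping gives $\mathbb E\eta_s(T)\le y$. By Lemma 4,
$$\mathbb ET\le\frac e{e-1}z+z=\gamma\,p_1(s,y).$$

**Lower bound.** Write $|\cdot|$ for Lebesgue measure. We show that for every $z>0$,
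$$\big|\{u:\mathbb ET_{u,y}\ge z/8\}\big|\ge\tfrac12\,\big|\{s:p_1(s,y)>z\}\big|.\tag{7}$$
Integrating (7) over $z$ gives the lower bound.

Put $m=y/z$, and let $K$ be a compact subset of $\{s:p_1(s,y)>z\}$. Each $s\in K$ is the left endpoint of an interval $[s,s+r)\subset[0,\ell]$ with
$$r>r_z,\qquad\eta(s+r)-\eta(s)<mr.\tag{8}$$
Select the interval belonging to the least point of $K$. Then select the interval of the least point of $K$ not yet covered, and so on. All lengths exceed $r_z$, so this produces finitely many disjoint intervals covering $K$.

Let $I=[s,s+r)$ be one of them. Call $u\in I$ *bad* if $\eta(v)-\eta(u)>4m(v-u)$ for some $v\in(u,s+r]$. Since $\eta$ is continuous and nondecreasing, Riesz's rising sun lemma and (8) give
$$|\{\text{bad }u\}|\le\frac{\eta(s+r)-\eta(s)}{4m}<\frac r4.$$
Discard the bad points and the last quarter of $I$. At least half of $I$ remains.

Each remaining point $u$ satisfies $u+r_z/4\le\ell$ and $\eta_u(t)\le4mt$ for $0\le t\le r_z/4$. Hence $T_{u,y}\ge\tau_{4m}\wedge(r_z/4)$, where $\tau_{4m}$ is built from $M_u$. By Lemma 4, $h(r_z/4)\ge z/4$, and therefore
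$$\mathbb ET_{u,y}\ge\Big(\frac4z+\frac{4m}y\Big)^{-1}=\frac z8.$$

So the left side of (7) is at least $|K|/2$. Taking the supremum over $K$ proves (7). ∎

*Proof of Theorem 4.* Lemmas 3 and 5 give
$$\frac{P(1)}{16}\le\mathcal W[\eta]\le\gamma P(1).$$
With Lemma 2 this proves both bounds for $c=1$. By Section 4.1 they hold for all $c$.

Since $h_y$ is increasing, $p_c(s,y)$ is nonincreasing in $c$, and so is $P$. For $c'\ge c$ we conclude that
$$D(c')\le\frac Vc+\gamma P(c)\le(1+32\gamma)D(c)\le84\,D(c).\qquad∎$$

## 5. Proof of Theorem 3

Definition (4) makes sense for every nonnegative $\lambda\in L^1[0,L]$. For fixed $c$, the quantity $D(c)$ is continuous in $\lambda$ for the $L^1$ norm. To see this, note that $\mathbb EW_c^0(t)\le\mathbb ES\,\|\lambda\|_1/c$. Moreover, coupling the arrivals by thinning shows that replacing $\lambda$ by $\tilde\lambda$ changes $\mathbb EW_c^0(t)$ by at most $\mathbb ES\,\|\lambda-\tilde\lambda\|_1/c$.

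Positive step functions are dense among nonnegative integrable functions. So Theorem 4 gives
$$D(c')\le84\,D(c)\qquad(c'\ge c)\tag{9}$$
for every integrable rate function.

Now let $\lambda$ be the stationary environment. Apply (9) to each realization restricted to $[0,L]$, and take expectations. By stationarity,
$$\frac{\mathbb ED(c)}L=\mathbb ES\cdot\frac cL\int_0^{L/c}\mathbb E\Big[\lambda(0)\sup_{0\le u\le t}\big(A_c(u)-u\big)\Big]dt.$$
The integrand increases to $\mathbb E[\lambda(0)W_c]$ as $t\to\infty$. Hence $\mathbb ED(c)/L\to\rho\,d(c)$ in $[0,\infty]$ as $L\to\infty$. It follows that $d(c')\le84\,d(c)$.

Finally, Brumelle's formula [3] for a stable stationary ergodic queue, in which each service time is independent of that customer's wait, states that
$$w(c)=\rho\,d(c)+\tfrac12\,\mathbb E\lambda(0)\,\mathbb ES^2.$$
The last term is nonnegative and does not depend on $c$. Therefore $w(c')\le84\,w(c)$. ∎
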